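\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\fin}{\operatorname{end}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Cooperation Alignment in Cellular Networks:\\ The Half-Perimeter Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much backhaul a large cellular network needs in order to manage its interference. The $K$ cells lie on a planar lattice, and the signal of each cell is heard inside a centrally symmetric convex polygon $\Nc$ around it. The transmitters, the receivers, or both may cooperate interactively over a wired network of arbitrary design, in which every bit is charged for the distance it travels. We determine the whole tradeoff between the degrees of freedom (DoF) per cell and the backhaul load $\alpha$ per cell. For every lattice, polygon and norm, and for almost all channel gains, it equals $\min\{1,\frac12+\alpha/\Per(\Nc)\}$ up to a boundary term $O(K^{-1/2})$. Removing all interference therefore costs half the perimeter of the interference region. The optimal scheme is a decentralized form of cooperation alignment, in which each cell uses two wires shaped like pieces of the boundary of $\Nc$. In contrast, every architecture built from separate central processors stays bounded away from one DoF per cell at every finite load. For the hexagonal network with any number of interfering tiers, we also find the exact tradeoff when only adjacent base stations are connected, with arbitrary capacities in the three directions.
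\end{abstract}

\section{Introduction}

Base stations connected by a backhaul can decode or precode jointly, and with enough backhaul they can remove interference altogether. The basic problem is to find the price of this cooperation, and to decide whether the processing should be centralized or spread over the network.

For two users, the results of Wang and Tse \cite{wtrx,wttx} give $\min\{1,\frac{1+\alpha}{2}\}$ degrees of freedom (DoF) per user when the backhaul carries $\alpha\log P$ bits per user. Ntranos, Maddah-Ali and Caire \cite{nmc} proved that three users have the same tradeoff. Their technique, \emph{cooperation alignment}, uses less backhaul than a central processor does, and they asked whether this advantage extends to larger networks. Kananian, Maddah-Ali and Khalaj \cite{kmk} gave a negative answer for the fully connected model: centralized processing is optimal for even $K$, and asymptotically optimal for odd $K$.

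In that model every user interferes with every other, and a bit costs the same wherever it is sent. The cellular networks that motivate the question have neither property, since interference is local and backhaul links have length. We solve the problem for these networks, and the answer is the opposite one. If each cell is heard inside a polygon $\Nc$ and the load is measured as rate times distance, the tradeoff of a large lattice network is
\begin{equation}\label{eq:law}
\DoF^*(\alpha)=\min\Big\{1,\ \frac12+\frac{\alpha}{\Per(\Nc)}\Big\}.
\end{equation}
Decentralized processing attains full DoF at a load that does not grow with the network. Centralized processing cannot do so.

To see why \eqref{eq:law} is not obvious, suppose that interference reaches a distance $\rho$ in a lattice of unit density. Each receiver hears about $\pi\rho^2$ users, each through its own gain. Delivering every decoded message to all the cells it disturbs costs order $\rho^2$ per cell. Passing symbols along rows and partial sums along columns lowers this to $4\rho$. The optimum is about $\pi\rho$, and attaining it requires tightness across straight cuts in \emph{all directions at once}. We achieve this by letting the backhaul streams exchange information wherever they cross. Each exchange also passes on unwanted symbols. The wires are shaped so that these symbols reach only receivers that already hear them over the air, where they can be absorbed by adjusting other exchanges.

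The paper makes three contributions.
\begin{itemize}
\item It proves \eqref{eq:law} for the uplink, the downlink and joint cooperation. The converse covers all backhaul topologies, processors and nonlinear protocols.
\item It shows that centralized architectures need a load of order $1/\varepsilon$ to reach $1-\varepsilon$ DoF per cell.
\item It gives the exact tradeoff of the hexagonal network with nearest-neighbor backhaul, for any interference range and any three link capacities.
\end{itemize}

{\it Related Work:}
Lattice models of cellular networks go back to Wyner \cite{wyner}. Wigger, Timo and Shamai \cite{wts} found the exact tradeoff of the one-dimensional soft-handoff model with conferencing. For sectorized hexagonal networks, Nikbakht, Wigger and Shamai \cite{nws} gave inner and outer bounds. We know of no earlier exact tradeoff for a two-dimensional model. Our cut inequality (Lemma~\ref{lem:cut}) follows the two-group arguments of \cite{wtrx,wttx,kmk}, and measuring traffic by rate times distance follows \cite{gk}. Successive decoding across a cellular network appears in \cite{cia}, and the row--column scheme is the classical realization of a two-dimensional filter \cite{roesser}. Two ideas behind our construction come from algebraic combinatorics: parametrizing a matrix by one weight per crossing of a wiring diagram \cite{bfz}, and using strands parallel to the sides of a Newton polygon \cite{gonk}. The point $\alpha=0$ is standard real interference alignment \cite{mgmk,ma}.

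Section~\ref{sec:prob} defines the model and Section~\ref{sec:main} states the main results. Section~\ref{sec:ach} presents the scheme, Section~\ref{sec:hex} treats nearest-neighbor backhaul, and Section~\ref{sec:concl} concludes. The converses are proved in the appendices.

\section{Problem Statement}\label{sec:prob}

\subsection{Cellular Channel Model}
Let $\Lambda\subset\mathbb R^2$ be a lattice. The \emph{footprint} is a convex polygon $\Nc=-\Nc\neq\{0\}$ with vertices in $\Lambda$. It may be a segment. The set of cells $\Omega$ consists of the $K$ lattice points in the Euclidean disk of radius $L$ about the origin, so $K=\Theta(L^2)$. Cell $p$ has a transmitter and a receiver, both located at $p$, and the transmitter has an independent uniform message $W_p$ for that receiver. The channel is
\[
y_q(t)=\sum_{p\in\Omega}h_{qp}\,x_p(t)+z_q(t),\qquad q\in\Omega,\quad t=1,\dots,n,
\]
with i.i.d.\ $\mathcal{CN}(0,1)$ noise and average power at most $P$ per transmitter.

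The gains are constant and known to all nodes. They vanish outside a set of \emph{wireless links} $(q,p)$, about which we assume two things:
\begin{enumerate}
\item every wireless link has $q-p\in\Nc$;
\item $(q,p)$ is a wireless link whenever $q-p$ is $0$ or a vertex of $\Nc$.
\end{enumerate}
The other pairs with $q-p\in\Nc$ may be present or absent in any pattern. Each wireless link has its own nonzero complex gain, and ``almost all'' refers to Lebesgue measure on these gains. We write $\Hm_{T,S}$ for the submatrix of $(h_{qp})$ with rows $T$ and columns $S$.

\subsection{Backhaul, Achievable Rates, and Degrees of Freedom}
A \emph{transmit backhaul} is a finite directed network of noiseless links. Its nodes are the transmitters and any number of auxiliary processors, placed anywhere in the plane. A \emph{receive backhaul} is defined in the same way on the receivers. A scheme chooses these networks and may use either one or both.

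Each backhaul runs a finite, fixed sequence of rounds. In a round, one link carries a discrete message. This message is a function of what the sender has received so far and of its own data, which is $W_p$ at a transmitter, $y_p^n$ at a receiver, and nothing at an auxiliary processor. After the transmit rounds, transmitter $p$ forms $x_p^n$ from what it knows. After the receive rounds, receiver $p$ decodes $W_p$ from what it knows. As in \cite{nmc}, the rate $R_\ell$ of a backhaul link $\ell$ is the joint entropy of its messages divided by $n$.

Fix any norm $\|\cdot\|$ on $\mathbb R^2$, and write $\ell$ also for the vector from the tail of a link to its head. The backhaul rate per cell is
\[
\overline R_{\rm b}=\frac1K\sum_\ell\|\ell\|\,R_\ell .
\]
If all links have unit length, this is the quantity studied in \cite{nmc}. User rates $(R_p)$ are achievable if the error probability vanishes as $n\to\infty$. We let $\DoF_L(\alpha)$ be the supremum of
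\[
\liminf_{P\to\infty}\frac{\sum_pR_p}{K\log P}
\]
over families of schemes with $\limsup_{P\to\infty}\overline R_{\rm b}/\log P\le\alpha$. We call $\alpha$ the \emph{load}.

The perimeter $\Per$ is measured in $\|\cdot\|$, and the perimeter of a segment is twice its length. Constants in $O(1/L)$ and $O(L)$ depend only on the lattice and the polygons involved. A term $O(1)$ is bounded as $P\to\infty$ and may depend on the gains.

\subsection{Example: Centralized Processing}
Call a backhaul \emph{centralized} if it is used on one side only, every link joins a cell to an auxiliary processor, and each cell is joined to at most one processor. A single processor that collects all observations and returns the decoded messages gives full DoF, but its load is of order $L$. One can instead cut the network into clusters of diameter $m$, give each its own processor, and silence the users near cluster borders. This yields $1-O(1/m)$ DoF at a load of order $m$.

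\section{Main Results}\label{sec:main}

\begin{thm}[Upper Bound]\label{thm:ub}
For all nonzero gains and all $\alpha\ge0$, even with cooperation on both sides,
\[
\DoF_L(\alpha)\le\min\Big\{1,\ \frac12+\frac{\alpha}{\Per(\Nc)}\Big\}+O(1/L).
\]
\end{thm}

The proof, in Appendix~\ref{app:ub}, cuts the plane into parallel strips and averages over their direction.

\begin{thm}[Achievability]\label{thm:ach}
For almost all gains and all $\alpha\ge0$, with receiver cooperation alone or with transmitter cooperation alone,
\[
\DoF_L(\alpha)\ge\min\Big\{1,\ \frac12+\frac{\alpha}{\Per(\Nc)}\Big\}-O(1/L).
\]
\end{thm}

Together these theorems show that $\DoF^*(\alpha)=\lim_{L\to\infty}\DoF_L(\alpha)$ is given by \eqref{eq:law}. The uplink and the downlink have the same tradeoff, and cooperating on both sides does not improve it. The least load giving full DoF is $\frac12\Per(\Nc)$. With Euclidean lengths, this is $3r$ for a hexagonal network with unit spacing and $r$ tiers of interferers. It is $\pi\rho-O(1)$ as $\rho\to\infty$ when all cells within distance $\rho$ interfere.

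\begin{remark}
With $M$ antennas at each transmitter and receiver and generic $M\times M$ gains, the tradeoff is $\min\{M,\frac M2+\alpha/\Per(\Nc)\}$. In the proofs, wire values become vectors, weights become $M\times M$ blocks, and all dimensions and ranks are multiplied by $M$. At $\alpha=0$, each antenna pair is treated as a separate user.
\end{remark}

\begin{thm}[Centralized Processing]\label{thm:cen}
Let $w$ be a vertex of $\Nc$. For all nonzero gains, schemes with a centralized backhaul and load $\alpha$ achieve at most
\[
1-\frac{\|w\|}{8\|w\|+64\alpha}+O(1/L)
\]
DoF per cell.
\end{thm}

The proof is in Appendix~\ref{app:cen}. The bound is concave in $\alpha$, so it also covers time-sharing among different clusterings. Near full DoF, decentralized processing therefore saves an unbounded factor of backhaul.

\subsection*{Illustrating Example:}
Take the hexagonal network with one tier. Let $a,b$ be unit vectors at $120^\circ$ and $w=a+b$, so that the six neighbors of a cell lie at $\pm a,\pm b,\pm w$. To keep the formulas short, ignore noise and let the gains depend only on the displacement: $y_q=\sum_vh_vx_{q-v}$. Each base station $q$ sends three symbols:
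\begin{align*}
x_q&\quad\text{to }q-a,\\
m_q=h_wx_{q-w}+h_bx_{q-b}&\quad\text{to }q-w,\\
s_q=\tfrac{h_a}{h_w}m_q+h_{-b}x_q+h_{-w}x_{q+a}&\quad\text{to }q-b.
\end{align*}
The base stations act in decreasing order of $\ip qw$. When its turn comes, $q$ has received $x_{q+a}$ and $m_{q+w}=h_wx_q+h_bx_{q+a}$, from which it obtains $x_q$. It has also received
\[
s_{q+b}=h_ax_{q-a}+\tfrac{h_ah_b}{h_w}x_q+h_{-b}x_{q+b}+h_{-w}x_{q+w}.
\]
Hence it can form
\[
m_q=y_q-s_{q+b}-\big(h_0-\tfrac{h_ah_b}{h_w}\big)x_q-h_{-a}x_{q+a},
\]
and then $s_q$. The single symbol $s_{q+b}$ cancels three interferers. One of them, $x_{q-a}$, has not yet been decoded by anyone. It comes mixed with an unwanted multiple of $x_q$, which lines up with a term already present in $y_q$. The load is $3$, half the perimeter of the hexagon. \hfill$\lozenge$

\section{Cooperation Alignment (Proof of Theorem~\ref{thm:ach})}\label{sec:ach}

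The main task is to achieve the full-DoF corner point. We prove it in a slightly more general form, which Section~\ref{sec:hex} will need.

\begin{prop}\label{prop:full}
Let $\Qc\supseteq\Nc$ be a convex polygon with $\Qc=-\Qc$ that shares a vertex $w$ with $\Nc$. For almost all gains, cooperation on either side alone gives each of $K-O(L)$ users the rate $\log P-O(1)$, with $\overline R_{\rm b}\le\frac12\Per(\Qc)\log P+O(1)$.
\end{prop}

We lay out wires, program them to imitate the channel, and then run part of the resulting circuit backward to invert the channel.

\subsection{Two wires per cell}
Consider one half of the boundary of $\Qc$, running from $-w$ to $w$. It has a sub-arc whose endpoint minus starting point equals $w$. Indeed, the chords parallel to $w$ on that side shrink continuously from the diagonal $[-w,w]$ to an extreme face, which is a point or a side. Either one of these chords has the length of $w$, or the extreme face contains a segment of that length.

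This sub-arc cuts the half boundary into three consecutive pieces. Translate each piece to start at the origin, parametrize it at constant speed as $g_j:[0,1]\to\mathbb R^2$, and put $G_j=g_j(1)$. Then
\[
G_2=w,\qquad G_1+G_3=w,
\]
and the three pieces have total length $\frac12\Per(\Qc)$. Writing $[f]$ for the oriented path $t\mapsto f(t)$, we have
\begin{equation}\label{eq:bdry}
\partial\Qc=[-w+g_1]+[-G_3+g_2]+[G_1+g_3]+[w-g_1]+[G_3-g_2]+[-G_1-g_3].
\end{equation}

A \emph{time} is a pair $\tau=(j,t)\in\{1,2,3\}\times[0,1]$. Times are ordered lexicographically, and they only label points on wires. Define
\[
\pos(1,t)=-g_1(t),\qquad\pos(2,t)=g_2(t),\qquad\pos(3,t)=-G_1-g_3(t).
\]
The wire $A_p$ is the path $p+\pos(2,\cdot)$, which runs from $p$ to $p+w$. The wire $B_p$ is $p+\pos(1,\cdot)$ followed by $p+\pos(3,\cdot)$, and runs from $p$ to $p-w$. Accordingly, let $\fin(j,t)=w$ for $j=2$ and $\fin(j,t)=-w$ otherwise. Put
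\[
D(\sigma,\tau)=\pos(\sigma)+\fin(\tau)-\pos(\tau).
\]
The equation $q-p=D(\sigma,\tau)$ says that two wires meet: the point at time $\sigma$ on a wire starting at $p$ is the point at time $\tau$ on a wire ending at $q$.

The first lemma says that every interfering pair has such a meeting point. The second says that signals which move only forward in time never leave the polygon.

\begin{lemma}[Covering]\label{lem:cover}
Every $v\in\Qc\setminus\{\pm w\}$ equals $D(\sigma,\tau)$ for some $\sigma<\tau$.
\end{lemma}
\begin{IEEEproof}
Let $D_{ij}(s,t)=D((i,s),(j,t))$, defined on the triangle $0\le s\le t\le1$ if $i=j$ and on the unit square if $i<j$. These six continuous maps, and the images of the oriented boundaries of their domains, are listed below. Constant paths are omitted.
\[
\begin{array}{ll}
D_{11}=-w-g_1(s)+g_1(t), & \partial D_{11}=[-w+g_1]+[-G_3-g_1],\\
D_{22}=w+g_2(s)-g_2(t), & \partial D_{22}=[w-g_2]+[g_2],\\
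D_{33}=-w-g_3(s)+g_3(t), & \partial D_{33}=[-w+g_3]+[-G_1-g_3],\\
D_{12}=w-g_1(s)-g_2(t), & \partial D_{12}=[w-g_2]+[-g_1]-[G_3-g_2]-[w-g_1],\\
D_{13}=-G_3-g_1(s)+g_3(t), & \partial D_{13}=[-G_3+g_3]+[-g_1]-[-w+g_3]-[-G_3-g_1],\\
D_{23}=-G_3+g_2(s)+g_3(t), & \partial D_{23}=[-G_3+g_3]+[g_2]-[G_1+g_3]-[-G_3+g_2].
\end{array}
\]
Comparison with \eqref{eq:bdry} gives
\[
\partial D_{11}+\partial D_{22}+\partial D_{33}+\partial D_{13}-\partial D_{12}-\partial D_{23}=\partial\Qc .
\]
Suppose that $v$ lies in none of the six images. Then $v\notin\partial\Qc$, and each loop $\partial D_{ij}$ is contractible in $\mathbb R^2\setminus\{v\}$. So $\partial\Qc$ has winding number zero about $v$, and $v\notin\Qc$. Thus every point of $\Qc$ equals $D(\sigma,\tau)$ for some $\sigma\le\tau$. Finally, $D(\tau,\tau)=\pm w$.
\end{IEEEproof}

\begin{lemma}[Confinement]\label{lem:conf}
The sum of the increments of $\pos$ over non-overlapping time intervals, each with a fixed value of $j$, lies in $\Qc$.
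\end{lemma}
\begin{IEEEproof}
Fix $u\in\mathbb R^2$, and let $\varphi$ be the derivative of $\ip{\pos}{u}$ on the three unit intervals. The inner product of the sum with $u$ is at most $\frac12\int|\varphi|+\frac12\int\varphi$. We have $\int\varphi=\ip{-G_1+G_2-G_3}{u}=0$. Moreover, $\int|\varphi|$ is half the total variation of $\ip\cdot u$ around $\partial\Qc$, so it equals $2\max_{v\in\Qc}\ip vu$. The inner product is therefore at most $\max_{v\in\Qc}\ip vu$ for every $u$.
\end{IEEEproof}

\subsection{Programming the wires}
Let $\Ac$ be the set of $p\in\Lambda$ for which $p+3\Qc$ lies in the disk of radius $L$, and let $\Bc=\Ac+w$. Then $|\Ac|=|\Bc|=K-O(L)$. We will invert the square matrix $\Hm_{\Bc,\Ac}$, which is supported on
\[
\Pc=\{(q,p)\in\Bc\times\Ac:\ q-p\in\Qc\}.
\]
Lay the wires $A_p$ for $p\in\Ac$ and $B_p$ for $p\in\Ac\cup(\Ac+2w)$. They lie in the disk by Lemma~\ref{lem:conf}, and their total length is at most $\frac K2\Per(\Qc)$. For each lattice point $v\in\Qc\setminus\{\pm w\}$, fix times $\sigma_v<\tau_v$ with $D(\sigma_v,\tau_v)=v$.

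Given weights $\theta\in\CC^\Pc$ and inputs $x\in\CC^\Ac$, the wires carry complex values according to three rules.
\begin{itemize}
\item \emph{Start.} For $p\in\Ac$, wire $A_p$ starts with the value $\theta_{p+w,p}x_p$ and wire $B_p$ starts with $\theta_{p-w,p}x_p$. The latter weight is read as $1$ if $(p-w,p)\notin\Pc$. The remaining wires start with $0$.
\item \emph{Coupling.} Each $(q,p)\in\Pc$ with $v=q-p\ne\pm w$ has one \emph{coupler}. It reads the wire starting at $p$ at time $\sigma_v$, after any additions made at that time. It multiplies this value by $\theta_{qp}$ and adds the product, at time $\tau_v$, to the wire ending at $q$. Values change in no other way.
\item \emph{Output.} For $q\in\Bc$, the output $y_q$ is the sum of the final values of $A_{q-w}$ and $B_{q+w}$.
\end{itemize}
The two ends of a coupler are at the same point of the plane, so couplers use no backhaul. They lead strictly forward in time, so the rules define a linear map $y=F(\theta)x$. The entry $F_{qp}(\theta)$ is the sum, over all routes from $p$ to $q$, of the product of the weights on the route. A route traverses non-overlapping time intervals, so $F_{qp}=0$ unless $q-p\in\Qc$, by Lemma~\ref{lem:conf}. We thus obtain a polynomial map
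\[
F:\CC^\Pc\to\CC^\Pc .
\]
This is the alignment property: the unintended routes, which use several couplers, affect only entries that have a weight of their own.

Let $\theta^0_{qp}=1$ if $q-p=\pm w$, and $\theta^0_{qp}=0$ otherwise. A route without couplers contributes $\theta_{qp}$ to an entry with $q-p=\pm w$. A route from $p$ to $q$ with exactly one coupler must use the coupler $(q,p)$. It contributes $\theta_{qp}$ times a starting weight, and that starting weight is $1$ at $\theta^0$. Every other route contributes a term that vanishes to second order at $\theta^0$. Therefore
\begin{equation}\label{eq:jac}
F(\theta^0)=\theta^0,\qquad dF(\theta^0)=I .
\end{equation}

\subsection{Inverting the channel}
Choose $u$ so that $w$ is the unique maximizer of $\ip\cdot u$ on $\Qc$, and call $\ip\xi u$ the \emph{height} of a point $\xi$. Height increases strictly along the half boundary from $-w$ to $w$. Hence the $A$-wires ascend and the $B$-wires descend. We will send all data \emph{downward}, which means running the $A$-wires backward.

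On each wire, mark its start, its end, and the times at which couplers are attached. A \emph{junction} is a point of the plane at which some wire has a marked time. Place an auxiliary processor at every junction that is not a cell. Whenever two consecutive marked times of a wire are at different junctions, install a backhaul link from the higher junction to the lower one. It carries the value of the wire between those times.

The three rules give a system of linear equations at each junction $\xi$. There is one equation for each marked time at $\xi$, relating the values just before and just after it. There is also a start equation for each wire that starts at $\xi$, and an output equation if $\xi\in\Bc$. Regard as known the values on links arriving from above, and $y_\xi$ if $\xi\in\Bc$. The unknowns are the other wire values at $\xi$, and $x_\xi$ if $\xi\in\Ac$.

This local system is square. A wire that passes through $\xi$ with $k$ marked times there has $k+1$ values, one of them known, and $k$ equations. The same holds for a $B$-wire that ends at $\xi$. A $B$-wire that starts at $\xi$ has one more unknown, matched by its start equation. An $A$-wire that ends at $\xi$ has one more unknown, matched by the output equation. An $A$-wire that starts at $\xi$ adds the unknown $x_\xi$, matched by its start equation.

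At $\theta^0$ all couplers vanish and the local system has a unique solution. Wires arriving from above keep their values, and $x_\xi$ is the value of $A_\xi$. The wire $B_\xi$ takes the value $x_\xi$, or $0$ if $\xi\notin\Ac$. The wire $A_{\xi-w}$ takes the value $y_\xi$ minus the value of $B_{\xi+w}$. So the determinant of each local system is a polynomial in $\theta$ that is nonzero at $\theta^0$. Let $\Theta$ be the Zariski-open set on which all these determinants are nonzero.

For $\theta\in\Theta$ and any $y\in\CC^\Bc$, the junctions can solve their systems in decreasing order of height. This produces $x$ and wire values that obey all three rules, so $F(\theta)x=y$. Hence $F(\theta)$ is invertible. The backhaul is then an acyclic linear circuit that takes $y_q$ at cell $q$ and delivers $(F(\theta)^{-1}y)_p$ at cell $p$, using one complex number per link.

\begin{lemma}\label{lem:generic}
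For almost all gains there is $\theta\in\Theta$ with $F(\theta)=\Hm_{\Bc,\Ac}$.
\end{lemma}
\begin{IEEEproof}
As the gains vary, $\Hm_{\Bc,\Ac}$ ranges over a coordinate subspace $\mathcal L\subseteq\CC^\Pc$, minus a null set. This subspace contains $\theta^0$, because $\pm w$ are vertices of $\Nc$. By \eqref{eq:jac} and the inverse function theorem, $F(\Theta)$ contains a Euclidean neighborhood of $\theta^0$.

Chevalley's theorem states that a polynomial image of a constructible set is constructible, that is, a finite union of locally closed sets in the Zariski topology \cite[Thm.~3.16]{harris}. So $F(\Theta)\cap\mathcal L$ is constructible and has nonempty Euclidean interior in $\mathcal L$. It therefore contains a nonempty Zariski-open subset of $\mathcal L$, whose complement has measure zero.
\end{IEEEproof}

\subsection{Coding for the uplink and the downlink}
Fix $\theta$ as in Lemma~\ref{lem:generic}. Run the circuit once per channel use, and round every link value to the nearest Gaussian integer. The circuit is finite and acyclic and does not depend on $P$. Rounding thus changes each value by at most a constant.

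If the inputs have average power $O(P)$, so do the link values. A Gaussian-integer random variable with second moment $s$ has entropy at most $\log(1+s)+O(1)$. By concavity, $R_\ell\le\log P+O(1)$ on every link. The links are no longer than the wires, so $\overline R_{\rm b}\le\frac12\Per(\Qc)\log P+O(1)$.

\emph{Receiver cooperation.} The transmitters in $\Ac$ use independent Gaussian codebooks of variance $P/2$, and the others are silent. The receivers in $\Bc$ feed their observations to the circuit. Receiver $p\in\Ac$ obtains a symbol $\hat x_p$ with $\mathbb E|\hat x_p-x_p|^2=O(1)$. The resulting channel is memoryless, and single-user decoding achieves
\[
I(x_p;\hat x_p)\ge h(x_p)-h(x_p-\hat x_p)\ge\log P-O(1).
\]

\emph{Transmitter cooperation.} Each transmitter $q\in\Bc$ encodes its message into Gaussian symbols $s_q$ of variance $cP$ and feeds them to the same circuit. The transmitters in $\Ac$ send the outputs, which are $\Hm_{\Bc,\Ac}^{-1}s$ plus a bounded error. The others are silent. For a small enough constant $c>0$ and large $P$, the power constraint holds. Receiver $q\in\Bc$ observes $s_q$ plus an error of bounded second moment, and again achieves $\log P-O(1)$.

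This proves Proposition~\ref{prop:full}.

\subsection{No cooperation and time-sharing}\label{sec:ia}
At $\alpha=0$, real interference alignment \cite{mgmk,ma} achieves $\frac12$ DoF per user. We recall the argument, since our channel is not fully connected. It uses a theorem of Kleinbock \cite[Thm.~1.1]{kleinbock}. If $1,f_1,\dots,f_m$ are holomorphic on $\CC^d$ and linearly independent over $\mathbb R$, then at almost every point and for every $\varepsilon>0$, the inequality $|a_0+\sum_ia_if_i|\le(\max_{i\ge1}|a_i|)^{-(m-1)/2-\varepsilon}$ has only finitely many integer solutions with $(a_1,\dots,a_m)\neq0$.

Let $k$ be the number of wireless cross links. Let $\mathcal M_N$ be the set of the $N^k$ monomials in their gains with all exponents below $N$. User $p$ sends $\Gamma\sum_{\mu\in\mathcal M_N}\mu\,a_{p,\mu}$, with independent uniform integers $|a_{p,\mu}|\le J$. Up to noise, receiver $q$ sees $\Gamma$ times an integer combination of the $I=N^k+(N+1)^k$ distinct monomials in $h_{qq}\mathcal M_N\cup\mathcal M_{N+1}$. The coefficients are at most $KJ$, and those on $h_{qq}\mathcal M_N$ are the desired symbols.

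For almost all gains and $\Gamma=J^{(I-2)/2+2\varepsilon}$, the minimum distance of this constellation tends to infinity with $J$, while the power is $O(J^{I+4\varepsilon})$. By Fano's inequality, an outer code gives each user $N^k/(I+4\varepsilon)$ DoF. This tends to $\frac12$ as $N\to\infty$ and $\varepsilon\to0$.

Now use Proposition~\ref{prop:full} with $\Qc=\Nc$ for a fraction $\lambda=\min\{1,2\alpha/\Per(\Nc)\}$ of the time, and interference alignment for the rest. The load is at most $\alpha$, and the DoF per cell is at least $\frac{1+\lambda}2-O(1/L)$. This proves Theorem~\ref{thm:ach}.

\section{The Hexagonal Network with Nearest-Neighbor Backhaul}\label{sec:hex}

In the standard hexagonal model, auxiliary processors are unnecessary and each link can be given its own capacity constraint. Let $\Lambda$ be generated by unit vectors $e_1,e_2,e_3$ with sum zero. Let $\Nc$ be the hexagon with vertices $\pm re_k$, where the integer $r\ge1$ is the number of interfering tiers. Allow backhaul links only between adjacent cells. Suppose that each lattice edge parallel to $e_k$ may carry a total rate of $c_k\log P+o(\log P)$, counting both directions.

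\begin{thm}\label{thm:hex}
For almost all gains and all $c_1,c_2,c_3\ge0$, with cooperation on either side, the optimal DoF per cell is
\[
\min\Big\{1,\ \frac12+\frac{\min\{c_1+c_2,\ c_2+c_3,\ c_1+c_3\}}{4r}\Big\}\pm O(1/L).
\]
\end{thm}

For one tier and equal capacities $c$, this is $\min\{1,\frac{1+c}2\}$. The curve found for two users in \cite{wtrx} and for three users in \cite{nmc} thus holds in an arbitrarily large hexagonal network, with $c$ the load per edge.

\begin{IEEEproof}
For the converse, let $\{i,j,k\}=\{1,2,3\}$. Choose $u\perp e_k$ with $|\ip{e_i}u|=|\ip{e_j}u|=1$, so that $\max_{v\in\Nc}\ip vu=r$. There are at most $K$ edges in each direction. Inequality \eqref{eq:dir} of Appendix~\ref{app:ub} then bounds the DoF by $\frac12+\frac{c_i+c_j}{4r}+O(1/L)$. The bound $1$ is part of Theorem~\ref{thm:ub}.

For achievability, apply Proposition~\ref{prop:full} with $w=r(e_1+e_3)$ and two choices of $\Qc$.
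\begin{itemize}
\item For $\Qc=\Nc$, the pieces $g_1,g_2,g_3$ are the segments $re_1$, $w$ and $re_3$. Each lattice edge lies on at most $r$ wires, so $(c_1,c_2,c_3)=(r,r,r)$ suffices.
\item For $\Qc=\{se_1+te_3:|s|,|t|\le r\}$, take $g_1$ to be $re_1$, take $g_2$ to be $re_1$ followed by $re_3$, and take $g_3$ to be $re_3$. Then $(2r,0,2r)$ suffices. By symmetry, so do its permutations.
\end{itemize}

In both cases the wires follow lattice edges, and we can place all couplers at cells. Indeed, two wires that meet outside $\Lambda$ share the whole edge through the meeting point. Slide the coupler to an endpoint of that edge, which leaves $D(\sigma_v,\tau_v)$ unchanged. The two times belong to different unit steps of the wires, since otherwise they would coincide. Sliding therefore preserves $\sigma_v\le\tau_v$, and equality is impossible because $v\ne\pm w$. Between junctions, the cells on a wire simply forward its value.

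The vertices of the polyhedron $\{c\ge0:\ c_i+c_j\ge2r\text{ for all }i\ne j\}$ are $(r,r,r)$ and the permutations of $(2r,0,2r)$. Put $\lambda=\min\{1,\min_{i\ne j}(c_i+c_j)/(2r)\}$. Then $c$ dominates $\lambda$ times a convex combination of these vertices. Time-sharing among the corresponding schemes and the scheme of Section~\ref{sec:ia} gives $\frac{1+\lambda}2-O(1/L)$.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

In a planar lattice network, the entire tradeoff between communication and cooperation is determined by one number, the perimeter of the interference footprint. The number of interferers inside the footprint plays no role. The advantage of decentralized processing, which was found for three users in \cite{nmc} and vanishes in large fully connected networks \cite{kmk}, becomes unbounded once interference is local and distance has a cost.

The result has limits. It concerns degrees of freedom, and the constants in Proposition~\ref{prop:full} depend on the gains and on the size of the network. The scheme sweeps across the network, so its number of rounds grows with $L$. The construction also uses the lattice, the symmetry of the footprint and the planar geometry. The exact tradeoffs for irregular deployments, for asymmetric footprints and in three dimensions are not determined here, nor is that of the fully connected model with odd $K\ge5$.

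\appendices
\section{Proof of Theorem~\ref{thm:ub}: Upper Bound}\label{app:ub}

A \emph{cut} divides all nodes, including auxiliary processors, into a first and a second side, with the transmitter and receiver of each cell on the same side. Let $S$ and $T$ be the sets of cells on the two sides. Let $C$ be the total rate of the backhaul links directed from the first side to the second.

\begin{lemma}\label{lem:cut}
There is a constant $c_0$, depending only on the gains, such that for $P\ge1$ every achievable scheme and every cut satisfy
\[
\sum_pR_p\le(K-\rank\Hm_{T,S})\log P+C+c_0 .
\]
\end{lemma}
\begin{IEEEproof}
Let $M$ and $M'$ be the messages sent from the first side to the second on the transmit and receive backhauls, respectively. Then $H(M)+H(M')\le nC$. Write $X,Y,Z$ for blocks of $n$ symbols. The inputs $X_T$ are a function of $(W_T,M)$. The decisions in $T$ are a function of $(Y_T,M')$, and all decisions are a function of $Y$. Fano's inequality gives
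\begin{align*}
n\sum_pR_p-o(n)&\le I(W_S;Y\mid W_T)+I(W_T;Y_T,M')\\
&\le H(M)+I(W_S;Y\mid W_T,M)+I(W_T,M;Y_T)+H(M')\\
&\le nC+h(Y_S\mid Y_T,W_T,M)+h(Y_T)-h(Z),
\end{align*}
where the two terms $h(Y_T\mid W_T,M)$ have cancelled. The power constraint gives $h(Y_T)\le n(|T|\log P+O(1))$.

Let $G=\Hm_{S,S}\Hm_{T,S}^+$, where $+$ denotes the pseudoinverse. Subtracting from $Y_S$ a function of $(Y_T,X_T)$ shows that
\[
h(Y_S\mid Y_T,W_T,M)\le h\big((\Hm_{S,S}-G\Hm_{T,S})X_S+Z_S-GZ_T\big).
\]
The matrix multiplying $X_S$ is $\Hm_{S,S}$ times the projection onto $\ker\Hm_{T,S}$, so its rank is at most $|S|-\rank\Hm_{T,S}$. By the Gaussian entropy bound, the right side is at most $n((|S|-\rank\Hm_{T,S})\log P+O(1))$. The constant can be chosen uniformly, since there are finitely many sets $S$.
\end{IEEEproof}

Taking $S=\emptyset$ with an empty first side gives $\DoF_L(\alpha)\le1$.

\begin{lemma}\label{lem:tri}
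If $v$ is a vertex of $\Nc$ and $U,\,U+v\subseteq\Omega$, then $\Hm_{U+v,U}$ is invertible.
\end{lemma}
\begin{IEEEproof}
Choose $u$ so that $v$ is the unique maximizer of $\ip\cdot u$ on $\Nc$. If $p'\ne p$ and $h_{p'+v,p}\ne0$, then $p'+v-p\in\Nc\setminus\{v\}$, and so $\ip{p'}u<\ip pu$. Ordered by $\ip\cdot u$, the matrix is triangular. Its diagonal entries $h_{p+v,p}$ are nonzero.
\end{IEEEproof}

Let $\Omega^\circ$ be the set of cells $p$ for which $p+\Nc$ lies in the disk, so that $|\Omega^\circ|=K-O(L)$. Put $\eta(u)=\max_{v\in\Nc}\ip vu$. Fix a direction $u$ whose maximizer $v$ is unique, and write $\eta=\eta(u)>0$.

Choose $b$ uniformly in $[0,4\eta)$, and give each point $\xi$ of the plane the \emph{phase} $\ip\xi u-b$ modulo $4\eta$. Put a node on the first side if its phase lies in $[0,2\eta)$. Let $U^-$ and $U^+$ be the cells of $\Omega^\circ$ with phases in $[0,\eta)$ and $[\eta,2\eta)$, respectively. The cells of $U^++v$ have phases in $[2\eta,3\eta)$, and those of $U^--v$ have phases in $[3\eta,4\eta)$. Both sets lie in $T$.

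A cell of $U^++v$ and a cell of $U^-$ differ by more than $\eta$ in the value of $\ip\cdot u$, so no wireless link joins them. The same holds for $U^--v$ and $U^+$. Thus $\Hm_{T,S}$ has a block-diagonal submatrix with blocks $\Hm_{U^++v,U^+}$ and $\Hm_{U^--v,U^-}$. By Lemma~\ref{lem:tri}, its rank is $|U^+|+|U^-|$, which has expectation $|\Omega^\circ|/2$.

A backhaul link $\ell$ goes from the first side to the second with probability at most $|\ip\ell u|/(4\eta)$. Averaging Lemma~\ref{lem:cut} over $b$ gives
\begin{equation}\label{eq:dir}
4\eta(u)\Big[\sum_pR_p-\Big(K-\frac{|\Omega^\circ|}2\Big)\log P-c_0\Big]\le\sum_\ell R_\ell\,|\ip\ell u| .
\end{equation}
Only finitely many directions were excluded, so by continuity \eqref{eq:dir} holds for every $u$.

Every norm on $\mathbb R^2$ can be written as $\|\ell\|=\int|\ip\ell u|\,d\mu(u)$ for a finite positive measure $\mu$ on the unit circle. This is the statement that centrally symmetric planar convex bodies are zonoids \cite{bolker}. The total variation of $\ip\cdot u$ around $\partial\Nc$ is $4\eta(u)$, so summing over the sides of $\Nc$ gives $\Per(\Nc)=\int4\eta(u)\,d\mu(u)$. Integrating \eqref{eq:dir} against $\mu$, we obtain
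\[
\sum_pR_p\le\Big(\frac K2+O(L)\Big)\log P+\frac{K\overline R_{\rm b}}{\Per(\Nc)}+c_0 .
\]
Dividing by $K\log P$ and letting $P\to\infty$ proves the theorem.

\section{Proof of Theorem~\ref{thm:cen}: Centralized Processing}\label{app:cen}

Fix a scheme with a centralized backhaul, and put $\alpha_P=\overline R_{\rm b}/\log P$. Call a cell \emph{strong} if the total rate between it and its processor is at least $\frac12\log P$, and \emph{weak} otherwise.

The cosets $p+\mathbb Zw$ divide $\Omega$ into $O(L)$ rows of consecutive cells. Divide each row into \emph{runs}. A run is either a single weak cell or a maximal sequence of consecutive strong cells with the same processor. Let the runs have lengths $k_1,\dots,k_m$.

We first show that there are many runs. In a strong run of length $k$, pair the first cell with the last, the second with the second last, and so on. By the triangle inequality, the distances from these cells to their processor sum to at least $\|w\|(k^2-1)/4$. Summed over all strong cells, these distances are at most $2K\alpha_P$. Hence $\sum_ik_i^2\le K(1+8\alpha_P/\|w\|)$. Since $\sum_ik_i=K$, the Cauchy--Schwarz inequality gives
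\begin{equation}\label{eq:runs}
m\ge\frac{K}{1+8\alpha_P/\|w\|}.
\end{equation}

Now put each processor and each weak cell on an independent, uniformly random side of a cut. Put each strong cell on the side of its processor. There are $m-O(L)$ pairs of cells $(p,p+w)$ that lie in different runs. Each such pair has $p\in S$ and $p+w\in T$ with probability $\frac14$. By Lemma~\ref{lem:tri},
\[
\mathbb E\rank\Hm_{T,S}\ge\frac m4-O(L).
\]
Only links of weak cells can be cut, and each goes from the first side to the second with probability $\frac14$. There are at most $m$ weak cells, so $\mathbb EC\le\frac m8\log P$. Averaging Lemma~\ref{lem:cut} gives
\[
\sum_pR_p\le\Big(K-\frac m8+O(L)\Big)\log P+c_0 .
\]
Substituting \eqref{eq:runs}, dividing by $K\log P$ and letting $P\to\infty$ completes the proof.

\end{document}
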